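\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inter}{\operatorname{Inter}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On intertwined polynomials and B\"ottcher series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex polynomial of degree $d\geq 2$, and let $\Inter(A)$ be the set of polynomials having an iterate intertwined with an iterate of $A$. Favre and Gauthier conjectured, and Pakovich proved, that up to conjugacy and symmetries of Julia sets all elements of $\Inter(A)$ are iterates of boundedly many polynomials. We give a short self-contained proof of this theorem, which makes no use of Ritt's theory and shows that $(2d+1)\log d$ polynomials suffice. We also improve the known bound for the periods of periodic curves of pairs of polynomials.
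\end{abstract}

\maketitle

\section{Introduction}

A pair of complex polynomials $A_1,A_2$ of degree at least two acts on $(\C\PP^1)^2$ by the rule
\begin{equation}\label{end}
(A_1,A_2)\colon (z_1,z_2)\mapsto (A_1(z_1),A_2(z_2)).
\end{equation}
The curves invariant under such maps were classified by Medvedev and Scanlon \cite{ms} and, by another method, by Pakovich \cite{pj}. Both treatments rest on Ritt's results on decompositions of polynomials \cite{r1}, and so does the bound for periods of curves due to Ghioca and Nguyen \cite{gn}.

This paper concerns the question of how many polynomials can be linked to a given one by a periodic curve. Throughout, a \emph{curve} means an irreducible algebraic curve in $(\C\PP^1)^2$ other than a vertical or horizontal line. The polynomials $A_1$ and $A_2$ are called \emph{intertwined} if \eqref{end} has a periodic curve, and $\Inter(A)$ stands for the set of polynomials $B$ such that $A^{\circ k}$ and $B^{\circ l}$ are intertwined for some $k,l\geq 1$. We write $\Sigma(A)$ for the group of affine maps preserving the Julia set $J(A)$. A polynomial of degree $d\geq2$ is \emph{special} if it is conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial.

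Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{main}
Let $A$ be a polynomial of degree $d\geq 2$. Then one can find polynomials $B_1,\dots,B_r$, where
\[
r\leq (2d+1)\log d,
\]
such that every $B\in\Inter(A)$ is conjugate to a polynomial of the form $\mu\circ B_i^{\circ n}$ with $1\leq i\leq r$, $\mu\in\Sigma(B_i)$, and $n\geq 1$.
\end{theorem}

With an unspecified constant $r(d)$ in place of $(2d+1)\log d$, this statement was conjectured by Favre and Gauthier \cite[p.~88]{fg} and proved by Pakovich \cite[Theorem~1.1]{int}. The proof in \cite{int} combines the decomposition theorems of Engstrom \cite{en} and Ritt \cite{r1}, Ritt's theorem on commuting rational functions \cite{r2}, results on preimages of compact sets \cite{p1}, and an earlier uniform finiteness theorem for semiconjugate polynomials \cite{pj}, \cite{fin}. None of these is needed below. Apart from basic facts about algebraic curves, we use only the existence of B\"ottcher coordinates, the Newton--Puiseux theorem, and the Riemann--Hurwitz formula.

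The idea is as follows. If $A$ is non-special, then each $B\in\Inter(A)$ gives rise to a Puiseux series algebraically dependent on the B\"ottcher series of $A$. The degree of this series is a rational number, which can be placed in the interval $[1,d)$ and which determines $B$ up to conjugacy and common iterates. A Wronskian computation shows that two distinct degrees differ by a factor of at least $1+1/(2d)$. Hence the interval has room for at most $(2d+1)\log d$ of them.

The connection between periodic curves and algebraic relations among B\"ottcher series is known; it was developed by Nguyen \cite{ng} and Pakovich \cite{poi}. The Wronskian we use is familiar from proofs of Davenport's lower bound for $\deg(X^2-Y^3)$. The new ingredient is the gap between degrees (Theorem~\ref{gap}).

The same setting gives a quick bound for periods. Recall that $\Sigma(A)$ is finite for non-special $A$ (see \cite{be}).

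\begin{theorem}\label{per}
If $A_1$ and $A_2$ are non-special polynomials of degree $d\geq 2$, then the period of an $(A_1,A_2)$-periodic curve does not exceed $\gcd\bigl(|\Sigma(A_1)|,|\Sigma(A_2)|\bigr)$.
\end{theorem}

This sharpens \cite[Theorem~1.2]{int}, where the bound is the least common multiple of the same two numbers. For recent results on periods in the case of rational functions, see \cite{dm} and \cite{rat}.

In Section~2, we collect known facts about B\"ottcher series and invariant curves, with full proofs. In Section~3, we introduce the series associated with $\Inter(A)$ and establish the gap between their degrees. Theorems~\ref{main} and~\ref{per} are proved in Sections~4 and~5.

\section{B\"ottcher series and invariant curves}

\subsection{B\"ottcher series}
Let $\F=\bigcup_{N\geq 1}\C((z^{-1/N}))$ be the field of formal Puiseux series at infinity. By the Newton--Puiseux theorem, it is algebraically closed. For every positive rational $q$, the substitution $f(z)\mapsto f(z^q)$ is an automorphism of $\F$ over $\C$. The \emph{degree} $\deg f$ of a nonzero $f\in\F$ is the largest exponent occurring in $f$, and $O(z^q)$ denotes a series with no exponent greater than $q$.

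Suppose that $\deg f>0$, and let $P$ be a non-constant polynomial. Then $P(f)$ has degree $\deg P\cdot\deg f$. In particular, the ring $\C[f]$ contains no nonzero series of negative degree. Furthermore, if $\eps\neq 0$ and $\deg\eps<\deg f$, then Taylor's formula gives
\begin{equation}\label{tay}
\deg\bigl(P(f+\eps)-P(f)\bigr)=(\deg P-1)\deg f+\deg\eps .
\end{equation}

By B\"ottcher's theorem (see \cite[Theorem~9.1]{mi}), for every polynomial $P$ of degree $d\geq 2$ the equation
\begin{equation}\label{bot}
f(z^d)=P(f(z))
\end{equation}
has a solution of degree one in $\C((z^{-1}))$. We call any such solution a \emph{B\"ottcher series} of $P$ and denote it by $\psi_P$. It is also a B\"ottcher series of every iterate of $P$, and for affine $\mu$ the series $\mu(\psi_P)$ is a B\"ottcher series of $\mu\circ P\circ\mu^{-1}$.

\begin{lemma}\label{uni}
Every solution $f\in\F$ of \eqref{bot} of degree $q>0$ has the form $\psi_P(\zeta z^q)$, where $\zeta^{d-1}=1$.
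\end{lemma}

\begin{proof}
The leading coefficients of $f$ and $\psi_P$ are both roots of $ax^{d-1}=1$, where $a$ is the leading coefficient of $P$. Hence, for some $\zeta$ with $\zeta^{d-1}=1$, the series $g=\psi_P(\zeta z^q)$ is a solution of \eqref{bot} with the same leading term as $f$. The difference $\eps=g-f$ satisfies $\eps(z^d)=P(f+\eps)-P(f)$. If $\eps\neq0$, then \eqref{tay} yields $d\deg\eps=(d-1)q+\deg\eps$, which contradicts $\deg\eps<q$.
\end{proof}

\begin{lemma}\label{lau}
A polynomial $P$ of degree $d\geq2$ is special if and only if $\psi_P$ is a Laurent polynomial. In particular, $P$ and its iterates are special or non-special simultaneously.
\end{lemma}

\begin{proof}
By Lemma~\ref{uni}, the choice of $\psi_P$ is immaterial. Put $\pi(z)=(z+z^{-1})/2$, so that $T_d(\pi(z))=\pi(z^d)$. Then $z$ is a B\"ottcher series of $z^d$, and $\pi(\alpha z)$ with $\alpha^{d-1}=\pm1$ is a B\"ottcher series of $\pm T_d$.

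Conversely, let $\psi_P$ be a Laurent polynomial. If it has no negative exponents, then it is an affine map conjugating $z^d$ to $P$. Otherwise, let $-j$ be its least exponent. Then $\psi_P(1/z)$ is a solution of \eqref{bot} of degree $j$, so $\psi_P(1/z)=\psi_P(\zeta z^j)$. The least exponents of the two sides are $-1$ and $-j^2$, whence $j=1$. After conjugating $P$, we may therefore assume that $\psi_P=\pi(\alpha z)$ for some $\alpha\neq0$, so that $P(\pi(z))=\pi(\alpha^{1-d}z^d)$. The left side is invariant under $z\mapsto 1/z$. This forces $\alpha^{1-d}=\pm1$, and thus $P=\pm T_d$.
\end{proof}

\subsection{Invariant curves}
If $f,g\in\F$ are non-constant and algebraically dependent over $\C$, then the irreducible relation between them defines a curve $C_{f,g}$ with generic point $(f,g)$. For non-constant polynomials $P,Q$ and rational $q>0$, we have
\begin{equation}\label{gen}
(P,Q)(C_{f,g})=C_{P(f),Q(g)},\qquad C_{f(z^q),g(z^q)}=C_{f,g}.
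\end{equation}
Thus, $C_{f,g}$ is $(P,Q)$-invariant whenever $f(z^d)=P(f)$ and $g(z^d)=Q(g)$.

Part (a) of the next theorem is due to Becker and Bergweiler \cite{bb}. For part (b), see \cite[Proposition~2.34]{ms}, \cite[Section~4]{pj}, and \cite[Proposition~5.1]{gn}. Both parts follow from the usual argument with the normalization of an invariant curve.

\begin{theorem}\label{cur}
Let $P$ and $Q$ be polynomials of degree at least two.

{\rm (a)} The series $\psi_P$ is algebraic over $\C(z)$ if and only if $P$ is special.

{\rm (b)} Suppose that there is a $(P,Q)$-invariant curve $C$. Then $\deg P=\deg Q$, and $P$ and $Q$ are either both special or both non-special. In the latter case, $C$ has a birational parametrization by polynomials $X,Y$ of coprime degrees such that
\begin{equation}\label{sem}
P\circ X=X\circ R,\qquad Q\circ Y=Y\circ R
\end{equation}
for some polynomial $R$.
\end{theorem}

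\begin{proof}
Let $C$ be a $(P,Q)$-invariant curve, $M$ its normalization, and $X,Y$ the coordinate functions on $M$. The map $(P,Q)$ induces a holomorphic map $R\colon M\to M$ satisfying \eqref{sem}. Hence $P$, $Q$, and $R$ have the same degree $d$. If $E\subset M$ is a finite set with $R^{-1}(E)=E$, then the Riemann--Hurwitz formula gives
\[
(d-1)\chi(M)\geq d|E|-|R^{-1}(E)|=(d-1)|E|.
\]
The poles of $X$ form such a set, as do the poles of $Y$, and the union of two such sets is again such a set. Therefore, $M$ is the sphere, and there is a largest set $E$ of this kind, which has one or two points and contains all poles of $X$ and $Y$.

If $|E|=2$, then in a suitable coordinate $E=\{0,\infty\}$ and $R=z^{\pm d}$. The Laurent polynomials $X(z)$ and $X(1/z)$ both satisfy $f(z^{d^2})=P^{\circ 2}(f)$, and at least one of them has positive degree. By Lemmas~\ref{uni} and~\ref{lau}, the polynomial $P$ is special. The same holds for $Q$.

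We can now prove (a). If $\psi_P$ is algebraic, we apply the above to the $(z^d,P)$-invariant curve $C_{z,\psi_P}$. For this curve $X^d=X\circ R$, so $E$ contains the zeros of $X$ as well as its poles. Thus $|E|=2$, and $P$ is special. The converse is contained in Lemma~\ref{lau}.

To finish (b), it remains to consider the case $E=\{\infty\}$. Here $X,Y,R$ are polynomials, and \eqref{sem} and Lemma~\ref{uni} give
\[
X(\psi_R)=\psi_P(\zeta_1z^m),\qquad Y(\psi_R)=\psi_Q(\zeta_2z^n),
\]
where $m=\deg X$ and $n=\deg Y$. By (a), it follows that $P$ is special if and only if $Q$ is. Finally, since $\C(X,Y)=\C(z)$, the series $\psi_R$ is a rational function of these two series, so all its exponents are divisible by $\gcd(m,n)$. As $\deg\psi_R=1$, we obtain $\gcd(m,n)=1$.
\end{proof}

\section{Algebraically dependent B\"ottcher series}

\subsection{The set $\cS$}\label{set}
Fix a non-special polynomial $A$ of degree $d\geq2$. Put $\psi=\psi_A$, and let $\sigma$ be the automorphism $f(z)\mapsto f(z^d)$ of $\F$. We define $\cS$ as the set of all $f\in\F$ of positive degree that are algebraic over $\C(\psi)$ and satisfy
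\begin{equation}\label{def}
\sigma^kf=P(f)
\end{equation}
for some $k\geq 1$ and some polynomial $P$. Note that \eqref{def} implies $\deg P=d^k$ and $\sigma^{kj}f=P^{\circ j}(f)$ for all $j\geq1$.

Since $\sigma\psi=A(\psi)$, the set $\cS$ contains $\psi$ and is preserved by $\sigma$ and $\sigma^{-1}$. It is also preserved by the maps $f\mapsto af+b$, $a\neq0$. By Theorem~\ref{cur}(a), every $f\in\cS$ is transcendental over $\C(z)$. By Lemma~\ref{uni}, we have $f=\psi_P(\zeta z^{\deg f})$. Hence all exponents of $f$ are integer multiples of $\deg f$, and the polynomial $P$ in \eqref{def} is non-special.

The first lemma passes from curves to elements of $\cS$, and the second describes how these elements are related to each other.

\begin{lemma}\label{lift}
Let $C$ be an $(A^{\circ k},Q)$-invariant curve, where $k\geq1$ and $Q$ is a polynomial of degree at least two. Then there exist $f\in\cS$ and $j\geq1$ such that $C=C_{\psi,f}$ and $\sigma^{kj}f=Q^{\circ j}(f)$.
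\end{lemma}

\begin{proof}
Take $X,Y,R$ as in Theorem~\ref{cur}(b), with $P=A^{\circ k}$. The solutions $h\in\F$ of the equation $X(h)=\psi$ have positive degree and form a finite non-empty set. The map $h\mapsto\sigma^{-k}(R(h))$ takes this set into itself, because $X(R(h))=A^{\circ k}(\psi)=\sigma^k\psi$. It therefore has a periodic point, that is, a solution $h$ with $\sigma^{kj}h=R^{\circ j}(h)$ for some $j\geq1$. The series $f=Y(h)$ has the required properties.
\end{proof}

\begin{lemma}\label{com}
For any $f,g\in\cS$ there exists $h\in\cS$ such that $f,g\in\C[h]$. If $\deg f/\deg g$ is an integer, then $f\in\C[g]$. In particular, $\sigma g\in\C[g]$ for every $g\in\cS$.
\end{lemma}

\begin{proof}
Choose $k$ such that $\sigma^kf=P(f)$ and $\sigma^kg=Q(g)$ for some polynomials $P,Q$. The curve $C_{f,g}$ is $(P,Q)$-invariant. Let $X,Y,R$ be given by Theorem~\ref{cur}(b), and let $H(x,y)$ be a rational function inverting the parametrization $(X,Y)$. Then $h=H(f,g)$ satisfies $f=X(h)$, $g=Y(h)$, and
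\[
\sigma^kh=H\bigl(P(f),Q(g)\bigr)=H\bigl(X(R(h)),Y(R(h))\bigr)=R(h).
\]
Thus $h\in\cS$. If $\deg f/\deg g=\deg X/\deg Y$ is an integer, then $\deg Y=1$ by coprimality, so $\C[h]=\C[g]$.
\end{proof}

\subsection{A gap between degrees}
The following result is the main step of the proof.

\begin{theorem}\label{gap}
If $f,g\in\cS$ and $\deg f>\deg g$, then
\[
\frac{\deg f}{\deg g}\geq 1+\frac1{2d}.
\]
\end{theorem}

\begin{proof}
Consider the positive rational numbers $m=\deg f$, $n=\deg g$, and $s=m-n$, and suppose to the contrary that $n>2ds$. Applying affine maps to $f$ and $g$, we may assume that
\[
f=z^m+az^{-m}+O(z^{-2m}),\qquad g=z^n+bz^{-n}+O(z^{-2n}).
\]
By Lemma~\ref{com}, we have $f=X(h)$ and $g=Y(h)$ for some $h\in\cS$ and polynomials $X,Y$, and $\sigma$ maps the ring $\C[h]$ into itself.

We first show that $\C[h]$ contains a series of the form
\begin{equation}\label{w}
w=z^s+cz^{-s}+O(z^{s-n}),\qquad c\in\C.
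\end{equation}
Put $W=X'Y/m-XY'/n$. If $W=0$, then $X'/X=(m/n)Y'/Y$, and comparing residues we see that $Y$ divides $X$. In this case, $w=f/g=z^s+O(z^{s-2n})$ is as required. If $W\neq0$, let $Z$ be a polynomial with $Z'=W$. For the derivation $\theta=z\,d/dz$, we have
\begin{align*}
\theta\bigl(Z(h)\bigr)&=g\cdot\frac{\theta f}{m}-f\cdot\frac{\theta g}{n}\\
&=(z^n+bz^{-n})(z^m-az^{-m})-(z^m+az^{-m})(z^n-bz^{-n})+O(z^{m-2n})\\
&=2(bz^s-az^{-s})+O(z^{s-n}).
\end{align*}
Hence
\[
Z(h)=c_0+\frac2s\,(bz^s+az^{-s})+O(z^{s-n})
\]
for some $c_0\in\C$. Since $Z(h)$ has positive degree and $s<n$, we must have $b\neq0$. Thus $w=s(Z(h)-c_0)/(2b)$ has the form \eqref{w}.

Write now $w=w_0+\eps$, where $w_0=z^s+cz^{-s}$. Being a non-constant polynomial in $h$, the series $w$ is transcendental over $\C(z)$, so $\eps\neq 0$. Its degree $e=\deg\eps$ satisfies $e\leq s-n<s-2ds$, and therefore
\begin{equation}\label{ine}
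0>-ds>(d-1)s+e>de.
\end{equation}
Let $D$ be the Dickson polynomial of degree $d$ defined by $D(x+c/x)=x^d+c^d/x^d$. It exists because $x^d+y^d$ is a polynomial in $x+y$ and $xy$. The ring $\C[h]$ contains the series
\[
D(w)-\sigma w=(c^d-c)z^{-ds}+\bigl(D(w_0+\eps)-D(w_0)\bigr)-\sigma\eps .
\]
On the right, the first term either vanishes or has degree $-ds$, the second has degree $(d-1)s+e$ by \eqref{tay}, and the third has degree $de$. In view of \eqref{ine}, their sum is a nonzero series of negative degree. But $\C[h]$ contains no such series.
\end{proof}

\begin{example}
The gap in Theorem~\ref{gap} has the correct order of magnitude. For $d\geq4$, the polynomial $A=z^d+z$ has $d-1\geq3$ finite critical values and hence is non-special. The series $g=\psi^{d-1}$ satisfies $\sigma g=g(g+1)^{d-1}$. Thus $\cS$ contains the series $\sigma\psi$ and $g$, whose degrees have ratio $1+1/(d-1)$.
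\end{example}

\section{Common iterates and proof of Theorem~\ref{main}}

We keep the notation of Section~3. Counting the degrees of elements of $\cS$ leads to the following statement.

\begin{theorem}\label{cla}
Let $A$ be a non-special polynomial of degree $d\geq2$. Then there are non-special polynomials $P_1,\dots,P_r$ of degree $d$, where $r\leq(2d+1)\log d$, such that every $B\in\Inter(A)$ is conjugate to a polynomial sharing an iterate with one of them.
\end{theorem}

\begin{proof}
The set of degrees of elements of $\cS$ contains $1$ and $d$. By Theorem~\ref{gap}, it has finitely many points $q_1<\dots<q_r$ in the interval $[1,d)$, and $(1+1/(2d))^r\leq d$. Since $\log(1+1/(2d))\geq 1/(2d+1)$, this gives $r\leq(2d+1)\log d$. Choose $f_i\in\cS$ of degree $q_i$. By Lemma~\ref{com}, we have $\sigma f_i=P_i(f_i)$ for a polynomial $P_i$ of degree $d$, which is non-special by Section~\ref{set}.

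Let $B\in\Inter(A)$. Then some curve is invariant under a pair of iterates of $A$ and $B$, so Lemma~\ref{lift} provides $f\in\cS$ and $k,l\geq1$ with $\sigma^kf=B^{\circ l}(f)$. This equality persists when $f$ is replaced by $\sigma^jf$, $j\in\mathbb Z$, so we may assume that $\deg f=q_i$ for some $i$. By Lemma~\ref{com}, we then have $f=\nu(f_i)$ for a polynomial $\nu$ of degree one. Hence
\[
\nu\bigl(P_i^{\circ k}(f_i)\bigr)=\sigma^kf=B^{\circ l}\bigl(\nu(f_i)\bigr),
\]
that is, $(\nu^{-1}\circ B\circ\nu)^{\circ l}=P_i^{\circ k}$.
\end{proof}

It remains to describe the polynomials sharing an iterate with a given one. The answer is classical (see \cite{r2}, \cite{ss}). We recover it from Lemma~\ref{com} by the descent used in \cite[Section~3.2]{int}.

Recall that $J(P)$ is the boundary of the compact set $K(P)$ of points with bounded $P$-orbit, and that $K(P^{\circ k})=K(P)$. A polynomial $V$ commuting with $P^{\circ k}$ maps $K(P)$ into itself. If $\deg V=1$, then the same is true of $V^{-1}$, so $V\in\Sigma(P)$. If $\deg V\geq2$, then $K(P)\subseteq K(V)$, and exchanging the roles of $V$ and $P^{\circ k}$ we get $J(V)=J(P)$.

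We denote by $d_0$ the least positive integer of which $d$ is a power. Any positive integer having a common power $d^k$, $k\geq1$, with $d$ is itself a power of $d_0$.

\begin{lemma}\label{des}
For every non-special polynomial $A$ of degree $d\geq2$, there is a polynomial $Q$ such that each polynomial sharing an iterate with $A$ equals $\mu\circ Q^{\circ n}$ for some $\mu\in\Sigma(Q)$ and $n\geq1$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of polynomials that commute with some iterate of $A$ and have degree $d_0^j$ for some $j\geq0$. It contains all polynomials sharing an iterate with $A$. If $V\in\mathcal V$ commutes with $A^{\circ k}$, then $\sigma^k(V(\psi))=A^{\circ k}(V(\psi))$, so $V(\psi)\in\cS$.

Among the elements of $\mathcal V$ of degree at least two, choose $Q$ of the least degree. If $V\in\mathcal V$ and $\deg V\geq2$, then $\deg Q$ divides $\deg V$. Lemma~\ref{com}, applied to $V(\psi)$ and $Q(\psi)$, shows that $V=U\circ Q$ for some polynomial $U$. If $A^{\circ k}$ commutes with both $V$ and $Q$, then
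\[
U\circ A^{\circ k}\circ Q=V\circ A^{\circ k}=A^{\circ k}\circ U\circ Q,
\]
whence $U\in\mathcal V$. By induction on the degree, $V=\mu\circ Q^{\circ n}$, where $n\geq1$ and $\mu\in\mathcal V$ has degree one. Finally, $\mu\in\Sigma(A)=\Sigma(Q)$ by the remarks preceding the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $A$ is non-special, take $P_1,\dots,P_r$ from Theorem~\ref{cla}. The polynomials $B_1,\dots,B_r$ that Lemma~\ref{des} associates with them have the required property.

If $A$ is special, then Lemma~\ref{lau} and Theorem~\ref{cur}(b) show that every $B\in\Inter(A)$ is special and has degree $d_0^n$ for some $n\geq1$. So $B$ is conjugate to $B_1^{\circ n}$ or to $\pm B_2^{\circ n}$, where, as in \cite{int}, we take $B_1=z^{d_0}$ and $B_2=T_{d_0}$. It remains to observe that $z\mapsto-z$ preserves $J(B_2)=[-1,1]$ and that $2\leq(2d+1)\log d$.
\end{proof}

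\section{Proof of Theorem~\ref{per}}

Let $C$ be an $(A_1,A_2)$-periodic curve, and put $C_j=(A_1,A_2)^{\circ j}(C)$. We use the notation of Section~3 with $A=A_1$. By Lemma~\ref{lift}, we have $C=C_{\psi,f}$, where $f\in\cS$ satisfies $\sigma^Nf=A_2^{\circ N}(f)$ for some $N\geq1$. By \eqref{gen},
\[
C_j=C_{\psi,g},\qquad\text{where}\quad g=\sigma^{-j}\bigl(A_2^{\circ j}(f)\bigr).
\]
The series $g$ has the same degree as $f$, satisfies $\sigma^Ng=A_2^{\circ N}(g)$, and lies in $\cS$. By Lemma~\ref{com}, it equals $\mu(f)$ for a polynomial $\mu$ of degree one. The equations for $f$ and $g$ show that $\mu$ commutes with $A_2^{\circ N}$. Hence $\mu\in\Sigma(A_2)$ and $C_j=(\id,\mu)(C)$. By symmetry, we also have $C_j=(\nu,\id)(C)$ for some $\nu\in\Sigma(A_1)$.

Thus, all the curves $C_j$ lie in the intersection $\Omega$ of the orbits of $C$ under the two factors of the group $\Sigma(A_1)\times\Sigma(A_2)$. Let $G$ be the stabilizer of $C$ in this group. The equality $(\id,\mu)(C)=(\nu,\id)(C)$ means that $(\nu^{-1},\mu)\in G$. Therefore, $\Omega$ is the orbit of $C$ under the projection of $G$ to $\Sigma(A_2)$, and $|\Omega|$ divides $|\Sigma(A_2)|$. Likewise, $|\Omega|$ divides $|\Sigma(A_1)|$. Since the period of $C$ is at most $|\Omega|$, the theorem follows. \qed

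\end{document}
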